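\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{mathtools}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\newtheorem*{claim*}{Claim}
\newtheorem*{question*}{Question}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dprk}{dp}
\newcommand{\id}{\mathrm{id}}
\newcommand{\VFA}{\mathrm{VFA}}
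\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal L}
\newcommand{\Ls}{\cL^\sigma}
\newcommand{\Ts}{T^\sigma}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}

\title{Generic automorphisms, the nonstandard Frobenius, and NTP$_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the nonstandard Frobenius automorphism of an algebraically closed valued field has an NTP$_2$ theory in every characteristic, extending a theorem of Chernikov and Hils in characteristic zero. More generally, a generic automorphism of an NIP structure is NTP$_2$ whenever amalgamation holds over algebraically closed sets. Without amalgamation this is false, as we show using dense pairs of real closed fields.
\end{abstract}
\maketitle

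\section{Introduction}
Throughout, $T$ is a complete theory in a language $\cL$. After Morleyizing, we assume that $T$ eliminates quantifiers. We put $\Ls\coloneqq \cL\cup\{\sigma,\sigma^{-1}\}$, and $\Ts$ is the theory of models of $T$ with an automorphism $\sigma$. For a tuple $a$, we write $\nabla a\coloneqq(\sigma^na)_{n\in\Z}$. Algebraic closure is always computed in $\cL$. A subset $A$ of a model of $\Ts$ is \textbf{closed} if $\sigma(A)=A=\acl(A)$.

Generic automorphisms of stable structures are well understood: if $T$ is stable and $\Ts$ has a model companion, then this companion is simple~\cite{CP98}. The basic example is ACFA~\cite{CH99}. Much less is known when $T$ is only NIP. If $T$ has the strict order property, then $\Ts$ has no model companion~\cite{KS02}, so one has either to restrict the automorphism or to study existentially closed models in positive logic.

The main example of the first approach comes from the Frobenius. By a \textbf{Frobenius valued field} we mean an algebraically closed, nontrivially valued field of characteristic $p>0$, together with the automorphism $x\mapsto x^q$ for some power $q$ of $p$. As $q\to\infty$, these automorphisms acquire the following property.

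\begin{definition}[$\omega$-increasing automorphisms]
An automorphism $\sigma$ of a valued field $(K,v)$ is \textbf{$\omega$-increasing} if $v(\sigma x)>nv(x)$ for all $n\geq1$ and all nonzero $x\in K$ with $v(x)>0$.
\end{definition}

Valued fields with an $\omega$-increasing automorphism have a model companion, which we call $\VFA$, and this is the limit theory of the Frobenius valued fields. In characteristic zero, this goes back to Hrushovski~\cite{Hr04} and Azg\i n~\cite{Az10}. The general case is due to Dor and Hrushovski~\cite{DH22}. The theory $\VFA$ is neither simple nor NIP, because of its value group and its pseudofinite fixed field.

Chernikov and Hils~\cite{CH14} proved that $\VFA$ is NTP$_2$ in characteristic zero. They use Azg\i n's elimination of field quantifiers to reduce to immediate extensions, whose types are controlled by NIP formulas. That elimination is a theorem about residue characteristic zero. It says nothing about the case in which $p$ is fixed and $q$ runs through the powers of $p$, and to our knowledge this case has remained open.

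\begin{question*}
Is $\VFA$ also NTP$_2$ in positive characteristic?
\end{question*}

We show that it is, by an argument that does not depend on the characteristic. The same argument bounds burden and describes forking.

\begin{theoremA}[Corollary~\ref{cor:vfa}]\label{thma}
The following hold in every completion of $\VFA$.
\begin{enumerate}
\item No formula has TP$_2$.
\item If $E$ is a subfield with $\sigma(E)=E$ and $\trdeg(\nabla b|E)=n<\omega$, then $\tp(b/E)$ has burden at most $n$.
\item A global type does not fork over a small model $M$ if and only if its quantifier-free part is $M$-invariant.
\end{enumerate}
\end{theoremA}

We are not aware of (2) and (3) in the literature even in characteristic zero. The bound in (2) is attained, and $\VFA$ is not strong; see Remark~\ref{rem:sharp}.

The theorem of Chernikov and Hils suggests that NTP$_2$ might be to NIP what simplicity is to stability in~\cite{CP98}. The following question makes sense without a model companion, once TP$_2$ is formulated for existential formulas as in~\cite{HK21,DGK}. We recall this formulation in Section~\ref{sec:transfer}.

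\begin{question*}
Suppose that $T$ is NIP. Is a generic automorphism of a model of $T$ necessarily NTP$_2$?
\end{question*}

The evidence we know of is positive. Dobrowolski and Mennuni~\cite{DM24} showed that generic automorphisms of ordered abelian groups are even NIP. Dobrowolski, Gallinaro, and Mennuni~\cite{DGM25} obtained NTP$_2$ for valued fields of residue characteristic zero with an automorphism and an equivariant cross-section. Both papers first prove an amalgamation theorem, and we show that amalgamation is all that is needed. To cover restricted automorphisms as well, we make a definition.

\begin{definition}[Admissibility]\label{def:adm}
An $\Ls$-theory $U\supseteq\Ts$ is \textbf{admissible} if it satisfies two conditions.
\begin{enumerate}
\item\label{A1} Let $A$ be a subset of a model of $U$ with $\sigma(A)=A$, and let $\sigma'$ be an $\cL$-elementary permutation of $\acl(A)$ that agrees with $\sigma$ on $A$. Then $(\acl(A),\sigma')$ embeds into a model of $U$.
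\item\label{A2} Let $h\colon A_1\to A_2$ be an $\Ls$-isomorphism between closed subsets of $M_1,M_2\models U$. Then there are $M\models U$ and embeddings $f_i\colon M_i\to M$ with $f_1|_{A_1}=f_2\circ h$.
\end{enumerate}
\end{definition}

For $U=\Ts$, condition~\eqref{A1} is automatic, since elementary maps extend to automorphisms of models.

\begin{theoremA}[Theorems~\ref{thm:NTP2} and~\ref{thm:pairs}]\label{thmb}
If $T$ is NIP, then every admissible extension of $\Ts$ is NTP$_2$. In particular, $\Ts$ is NTP$_2$ if $T$ is NIP and the models of $\Ts$ amalgamate over closed sets. On the other hand, if $T$ is the NIP theory of dense pairs of real closed fields, then $\Ts$ has TP$_2$.
\end{theoremA}

Our proof adapts the idea with which Kaplan and Kesting~\cite{KK25} transferred NTP$_2$ to algebraically bounded fields with a generic derivation; see~\cite{Ki26} for an extension of their result to other dividing lines. They first rewrite formulas as $\cL$-formulas in jets. Along a row of an indiscernible array, consistency in $\cL$ and consistency in the expansion then differ only because of one exceptional Zariski closed set. This set is defined over an initial segment of the row, so it can be removed after that segment is added to the parameters. For an automorphism, orbits take the place of jets, and the obstruction is Galois-theoretic.

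\begin{example}\label{ex:roots}
Work in an algebraically closed valued field of residue characteristic different from $2$, and suppose that $v(a_i-a_j)>v(b-a_j)$ for all $i\neq j$. Then $(b-a_i)/(b-a_j)$ has exactly one square root with residue $1$. For an automorphism fixing $b$ and all the $a_j$, the action on $\sqrt{b-a_0}$ therefore determines the action on every $\sqrt{b-a_j}$. So we cannot prescribe an automorphism independently on the sets $\acl(b,a_j)$. However, this particular dependence is already accounted for by $\acl(b,a_0)$.
\end{example}

Lemma~\ref{lem:twist} shows that all dependence of this kind disappears once both ends of the row are added to the parameters. Its proof is a variant of the coheir argument in Chatzidakis and Pillay's independence theorem~\cite{CP98}, with indiscernibility in place of stability.

We do not decide whether $\Ts$ is NTP$_2$ when $T$ is the theory of real closed fields, or of algebraically closed valued fields of positive residue characteristic. By Theorem~\ref{thmb}, an amalgamation theorem would suffice.

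\section{From NIP to \texorpdfstring{NTP$_2$}{NTP2}}\label{sec:transfer}

In this section, $U$ is an $\Ls$-theory extending $\Ts$, and $\M$ is a monster model of a completion of $U$. We often use that an infinite sequence which is indiscernible over a set is also indiscernible over the algebraic closure of that set.

Let $\phi(x,y)$ be an existential $\Ls$-formula. A sequence $(a_j)$ is \textbf{$\phi$-inconsistent} if there is an existential $\Ls$-formula $\psi(y_1,\ldots,y_k)$ that holds of all increasing $k$-tuples from the sequence and satisfies
\begin{equation}\label{eq:witness}
U\models\neg\exists x\,y_1\ldots y_k\,\big(\psi(y_1,\ldots,y_k)\wedge\phi(x,y_1)\wedge\cdots\wedge\phi(x,y_k)\big).
\end{equation}
An \textbf{inp-pattern of depth $\kappa$} in a partial type $\pi(x)$ consists of existential formulas $\phi_i(x,y_i)$ and tuples $(a_{i,j})_{i<\kappa,j<\omega}$ such that
\begin{enumerate}
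\item each row $(a_{i,j})_{j<\omega}$ is $\phi_i$-inconsistent, and
\item $\pi(x)\cup\{\phi_i(x,a_{i,f(i)}):i<\kappa\}$ is realized in $\M$ for every $f\colon\kappa\to\omega$.
\end{enumerate}
We say that $U$ has \textbf{TP$_2$} if, for some $\M$, there is an inp-pattern of depth $\omega$ in which all rows use the same $\phi$ and the same $\psi$. Otherwise, $U$ is \textbf{NTP$_2$}. When $U$ is model complete, every formula is equivalent to an existential one, so these are the usual notions from~\cite{Ch14}. In that case, the \textbf{burden} of $\pi$ is the supremum of the depths of the inp-patterns in $\pi$.

We will stretch rows to the linear order $I\coloneqq I_-+\Z+I_+$, where $I_-$ has order type $\omega$ and $I_+$ has the reverse order type. Our first lemma involves only the language $\cL$.

\begin{lemma}\label{lem:twist}
Let $(a_l)_{l\in I}$ be a sequence of possibly infinite tuples that is $\cL$-indiscernible over a set $X$. Let $S$ be the set of entries of the $a_l$ with $l\in I_-\cup I_+$, and for $j\in\Z$ put
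\[
N\coloneqq\acl(a_l:l\in I),\qquad B\coloneqq\acl(XS),\qquad A_j\coloneqq\acl(Sa_j),\qquad D_j\coloneqq\acl(Ba_j).
\]
For each $j\in\Z$, let $\tau_j$ be an $\cL$-elementary permutation of $D_j$ that fixes $A_j\cup B$ pointwise. Then $\id_N\cup\bigcup_{j\in\Z}\tau_j$ is a well-defined $\cL$-elementary map.
\end{lemma}
\begin{proof}
All types and automorphisms in this proof are in the language $\cL$. For $j\in\Z$, let $R_j$ be the algebraic closure of $X$ together with the $a_l$ for $l\in I\setminus\{j\}$.

\begin{claim*}
The map $\tau_j$ extends to an automorphism $\tilde\tau_j$ of $\M$ that fixes $N\cup R_j$ pointwise.
\end{claim*}
\begin{proof}[Proof of the Claim]
Let $d$, $n$, and $r$ be finite tuples from $D_j$, $N$, and $R_j$. We need to show that $(d,n,r)$ and $(\tau_jd,n,r)$ have the same type. Choose a finite set $\Sigma\subseteq I_-\cup I_+$ meeting both $I_-$ and $I_+$, and a finite set $\Lambda\subseteq\Z\setminus\{j\}$, such that
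\[
d,\tau_jd\in\acl(Xa_\Sigma a_j),\qquad n\in\acl(a_\Sigma a_ja_\Lambda),\qquad r\in\acl(Xa_\Sigma a_\Lambda).
\]
Let $V_-$ be the open interval of $I$ between $\max(\Sigma\cap I_-)$ and $j$, and let $V_+$ be the open interval between $j$ and $\min(\Sigma\cap I_+)$. Then $\Lambda\subseteq V_-\cup V_+$. Both $V_-\cap I_-$ and $V_+\cap I_+$ are infinite, so we can choose $\Lambda'\subseteq(V_-\cup V_+)\setminus\Z$ with as many points as $\Lambda$ in each of $V_-$ and $V_+$.

The sequence $(a_l)_{l\in V_-}$ is indiscernible over the algebraic closure of $X$ together with the $a_l$ for $l\notin V_-$, and likewise for $V_+$. Moving first the points in $V_-$ and then those in $V_+$, we get an automorphism $\rho$ that fixes $\acl(Xa_\Sigma a_j)$ pointwise and sends $a_\Lambda$ to $a_{\Lambda'}$. Then $\rho$ fixes $d$ and $\tau_jd$, while $\rho n$ lies in $A_j$ and $\rho r$ lies in $B$. As $\tau_j$ is elementary and fixes $A_j\cup B$, the tuples $(d,\rho n,\rho r)$ and $(\tau_jd,\rho n,\rho r)$ have the same type. Now apply $\rho^{-1}$.
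\end{proof}

If $i\neq j$, then $D_i\subseteq R_j$, so $\tilde\tau_j$ fixes $D_i$ pointwise. Hence for distinct $j_1,\ldots,j_m$, the automorphism $\tilde\tau_{j_1}\circ\cdots\circ\tilde\tau_{j_m}$ extends each of $\id_N,\tau_{j_1},\ldots,\tau_{j_m}$. The lemma follows.
\end{proof}

We now bring in $\sigma$. Let $(a_l)_{l\in I}$ be $\Ls$-indiscernible over a set $Y$. Let $S$ be the set of entries of the $\nabla a_l$ with $l\in I_-\cup I_+$, and put $A_j\coloneqq\acl(S\,\nabla a_j)$. A \textbf{closure} of $(a_l)$ over $Y$ is a sequence $(c_j)_{j\in\Z}$, $\Ls$-indiscernible over $YS$, in which $c_j$ is an enumeration of $A_j$ beginning with $a_j$.

Closures exist. Indeed, $(a_j)_{j\in\Z}$ is $\Ls$-indiscernible over $YS$, so we can choose enumerations as above that all have the same $\Ls$-type over $YS$. We extract an indiscernible sequence from these by Ramsey's theorem and compactness. An $\Ls$-automorphism over $YS$ then moves its initial coordinates back to $(a_j)_{j\in\Z}$.

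\begin{proposition}\label{prop:row}
Suppose that $U$ is admissible. Let $(a_l)_{l\in I}$ be $\Ls$-indiscernible and $\phi$-inconsistent, let $(c_j)_{j\in\Z}$ be a closure of it, and suppose that $\M\models\phi(b,a_0)$. Then at least one of the sequences $(\nabla a_l)_{l\in I}$ and $(c_j)_{j\in\Z}$ is not $\cL$-indiscernible over $\nabla b$.
\end{proposition}
\begin{proof}
Suppose that both are. We use the notation of Lemma~\ref{lem:twist} for the sequence $(\nabla a_l)_{l\in I}$ and the set $X\coloneqq\nabla b$. The sets $N$, $B$, $A_j$, and $D_j$ are all closed.

Let $g_j\colon A_0\to A_j$ be the map $c_0\mapsto c_j$. It is $\Ls$-elementary, so it commutes with $\sigma$, and it sends $a_0$ to $a_j$. Each element of $S$ occupies the same coordinates in every $c_j$. Thus $(c_j)$ is $\cL$-indiscernible over $S\,\nabla b$, and hence over $B$. It follows that $\id_B\cup g_j$ extends to an $\cL$-elementary bijection $h_j\colon D_0\to D_j$. Set
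\[
\tau_j\coloneqq\sigma^{-1}\circ h_j\circ\sigma\circ h_j^{-1}\colon D_j\to D_j.
\]
This is an $\cL$-elementary permutation. It fixes $A_j\cup B$ pointwise, since $h_j$ commutes with $\sigma$ on $A_0\cup B$. By Lemma~\ref{lem:twist}, the map $\tau\coloneqq\id_N\cup\bigcup_j\tau_j$ is an $\cL$-elementary permutation of $N\cup\bigcup_jD_j$. Extend $\sigma\circ\tau$ to an $\cL$-elementary permutation $\sigma'$ of the algebraic closure of this set, which is $W\coloneqq\acl(N\cup B)$.

Since $\sigma'$ agrees with $\sigma$ on $N\cup B$, Definition~\ref{def:adm}\eqref{A1} gives a model $M'\models U$ containing $(W,\sigma')$. The inclusion of $W$ in $M'$ is $\cL$-elementary by quantifier elimination, so $N$ and the $D_j$ are closed in $M'$ and in any model of $U$ extending $M'$. By construction, the maps
\[
\id_N\colon(N,\sigma)\to(N,\sigma'),\qquad h_j\colon(D_0,\sigma)\to(D_j,\sigma')
\]
are $\Ls$-isomorphisms, and $h_j(b,a_0)=(b,a_j)$.

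Let $\psi(y_1,\ldots,y_k)$ witness that $(a_l)$ is $\phi$-inconsistent. Using Definition~\ref{def:adm}\eqref{A2}, we amalgamate $M'$ successively with $k+1$ copies of $\M$, along $\id_N,h_1,\ldots,h_k$. Embeddings preserve existential formulas, so the resulting model of $U$ satisfies
\[
\psi(a_1,\ldots,a_k)\wedge\phi(b,a_1)\wedge\cdots\wedge\phi(b,a_k).
\]
This contradicts~\eqref{eq:witness}.
\end{proof}

For a tuple $c$ and a set $E$, we write $\dprk_\cL(c/E)\geq\kappa$ if there are $\kappa$ infinite sequences, mutually $\cL$-indiscernible over $E$, none of which is $\cL$-indiscernible over $Ec$.

\begin{fact}[{\cite[Chapter 4]{Si15}}]\label{fact:dp}
If $T$ is NIP, then no finite tuple $c$ has $\dprk_\cL(c/E)\geq|T|^+$.
\end{fact}

\begin{proposition}\label{prop:depth}
Suppose that $U$ is admissible, and let $\pi(x)$ be a partial $\Ls$-type over a small set $E$. If there is an inp-pattern of depth $\kappa$ in $\pi$, then some realization $b$ of $\pi$ has $\dprk_\cL(\nabla b/E)\geq\kappa$.
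\end{proposition}
\begin{proof}
By Ramsey's theorem and compactness, we may take the rows $(a_{i,l})_{l\in I}$ of the pattern to be indexed by $I$ and mutually $\Ls$-indiscernible over $E$; see~\cite[Sections 1 and 2]{Ch14}. Let $b$ realize $\pi(x)\cup\{\phi_i(x,a_{i,0}):i<\kappa\}$.

Fix $i<\kappa$. Let $Y_i$ consist of $E$ and the entries of all $\nabla a_{i',l}$ with $i'\neq i$, and let $(c_{i,j})_{j\in\Z}$ be a closure of the $i$th row over $Y_i$. By Proposition~\ref{prop:row}, one of $(\nabla a_{i,l})_{l\in I}$ and $(c_{i,j})_{j\in\Z}$ is not $\cL$-indiscernible over $\nabla b$. Call this sequence $J_i$. In either case, $J_i$ is $\cL$-indiscernible over $\acl(Y_i)$. This set contains $E$ and all entries of $J_{i'}$ for $i'\neq i$, so the $J_i$ are mutually $\cL$-indiscernible over $E$.
\end{proof}

\begin{theorem}\label{thm:NTP2}
If $T$ is NIP and $U$ is admissible, then $U$ is NTP$_2$.
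\end{theorem}
\begin{proof}
If $U$ has TP$_2$, then compactness gives an inp-pattern of depth $|T|^+$. Proposition~\ref{prop:depth} yields a finite tuple $b$ and $|T|^+$ mutually $\cL$-indiscernible sequences, none of which is $\cL$-indiscernible over $\nabla b$. The tuple $\nabla b$ has only countably many finite subtuples, so one of them breaks the indiscernibility of $|T|^+$ of these sequences. This contradicts Fact~\ref{fact:dp}.
\end{proof}

Proposition~\ref{prop:row} also describes forking. Note that the quantifier-free $\Ls$-formulas are, up to equivalence, the formulas $\theta(\nabla x)$ with $\theta$ an $\cL$-formula.

\begin{theorem}\label{thm:forking}
Suppose that $T$ is NIP and that $U$ is admissible and model complete. Let $M\prec\M$ be small and let $p(x)$ be a complete $\Ls$-type over $\M$. Then $p$ does not fork over $M$ if and only if the quantifier-free part of $p$ is invariant under the $\Ls$-automorphisms of $\M$ over $M$.
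\end{theorem}
\begin{proof}
Suppose that the quantifier-free part of $p$ is invariant but that $p$ forks over $M$. As $p$ is global, some $\phi(x,a_0)\in p$ divides over $M$. By model completeness, we may take $\phi$ existential and extend $a_0$ to a $\phi$-inconsistent sequence $(a_l)_{l\in I}$ in $\M$ that is $\Ls$-indiscernible over $M$. Let $(c_j)$ be a closure of this sequence over $M$, and let $b$ realize $p$ in a larger monster model. By invariance, both $(\nabla a_l)$ and $(c_j)$ are $\cL$-indiscernible over $\nabla b$. This contradicts Proposition~\ref{prop:row}.

The converse is the usual NIP argument. Suppose that $p$ contains $\theta(\nabla x,\nabla a_0)\wedge\neg\theta(\nabla x,\nabla a_1)$, where $\theta$ is an $\cL$-formula and $a_0,a_1$ have the same $\Ls$-type over $M$. Since $M$ is a model, there is $a'$ such that both $(a_0,a')$ and $(a_1,a')$ begin sequences that are $\Ls$-indiscernible over $M$. Passing to one of these pairs and negating $\theta$ if necessary, we may assume that $(a_0,a_1)$ itself begins such a sequence $(a_n)_{n<\omega}$. As $T$ is NIP, the set
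\[
\{\theta(\nabla x,\nabla a_{2n})\wedge\neg\theta(\nabla x,\nabla a_{2n+1}):n<\omega\}
\]
is inconsistent. Thus $p$ divides over $M$.
\end{proof}

\section{The nonstandard Frobenius}

In this section, $\cL$ is the language of rings with a binary predicate for $v(x)\leq v(y)$. Algebraically closed nontrivially valued fields eliminate quantifiers in $\cL$, and $\acl(A)$ is the algebraic closure of the field generated by $A$. These fields are dp-minimal~\cite{DGL11}, and in particular NIP. Since dp-rank is subadditive~\cite{KOU13} and is unchanged by adjoining algebraic elements, we have
\begin{equation}\label{eq:trdeg}
\dprk_\cL(c/E)\leq\trdeg(c|E)
\end{equation}
for every subfield $E$ and every tuple $c$ of finite transcendence degree over $E$.

Here is what we need about $\VFA$, which is denoted by $\widetilde{\VFA}$ in~\cite{DH22}. Part~\eqref{V2} is the elimination of quantifiers up to algebraically bounded quantifiers, stated in terms of substructures.

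\begin{fact}[Dor and Hrushovski~\cite{DH22}]\label{fact:DH}\
\begin{enumerate}
\item\label{V1} The theory of valued fields with an $\omega$-increasing automorphism has a model companion $\VFA$. Its models are algebraically closed and nontrivially valued.
\item\label{V2} If two models of $\VFA$ have a common $\Ls$-substructure $E$ that is an algebraically closed field, then they are elementarily equivalent over $E$.
\item\label{V3} A sentence follows from $\VFA$ if and only if it holds in all Frobenius valued fields with $q$ sufficiently large.
\end{enumerate}
\end{fact}

An $\omega$-increasing automorphism fixes no nonzero value, so the valuation is trivial on its fixed field. In particular, mixed characteristic does not occur. Let $p$ be zero or a prime, let $T$ be the theory of algebraically closed nontrivially valued fields of characteristic $(p,p)$, and let $\VFA_p$ be the theory of the models of $\VFA$ of characteristic $p$.

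\begin{proposition}\label{prop:vfa}
The theory $\VFA_p$ is an admissible extension of $\Ts$.
\end{proposition}
\begin{proof}
Let $A$ and $\sigma'$ be as in Definition~\ref{def:adm}\eqref{A1}, and let $F$ be the field generated by $A$. Then $\sigma$ and $\sigma'$ are automorphisms of the valued field $F^{\mathrm{alg}}$ that agree on $F$. The value group of $F^{\mathrm{alg}}$ is the divisible hull of that of $F$, so $\sigma$ and $\sigma'$ induce the same map on it. Hence $\sigma'$ is $\omega$-increasing, and $(F^{\mathrm{alg}},\sigma')$ embeds into a model of $\VFA_p$ by Fact~\ref{fact:DH}\eqref{V1}.

For Definition~\ref{def:adm}\eqref{A2}, identify $A_1$ with $A_2$ via $h$. By Fact~\ref{fact:DH}\eqref{V2}, the models $M_1$ and $M_2$ are elementarily equivalent over this set, so they embed elementarily over it into a common model.
\end{proof}

\begin{corollary}\label{cor:vfa}
The three statements of Theorem~\ref{thma} hold. In particular, every ultraproduct of Frobenius valued fields along which $q\to\infty$ is NTP$_2$.
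\end{corollary}
\begin{proof}
The theory $\VFA_p$ is model complete, and it is admissible by Proposition~\ref{prop:vfa}. Statements (1) and (3) are thus instances of Theorems~\ref{thm:NTP2} and~\ref{thm:forking}. For (2), suppose that $\tp(b/E)$ has an inp-pattern of depth $n+1$. Proposition~\ref{prop:depth} gives a realization $b'$ with $\dprk_\cL(\nabla b'/E)\geq n+1$. But $\trdeg(\nabla b'|E)=n$, contradicting~\eqref{eq:trdeg}. The last assertion follows by Fact~\ref{fact:DH}\eqref{V3}.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $C$ be the fixed field of a model of $\VFA$. By Fact~\ref{fact:DH}\eqref{V3}, the field $C$ is infinite, and the solutions of $\sigma^nx=x$ form a $C$-vector space of dimension $n$. The coordinates with respect to a basis give an inp-pattern of depth $n$, so the bound in Theorem~\ref{thma}(2) is attained.

Moreover, $\VFA$ is not strong: there is an inp-pattern of depth $\omega$ in one variable. To see this, take $t\neq0$ with $v(t)>0$, and let $\phi_i(x;t,c)$ say that
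\[
v(x-c_0-c_1t-\cdots-c_{i-1}t^{i-1}-ct^i)>v(t^i)\quad\text{for some }c_0,\ldots,c_{i-1}\in C.
\]
As $v$ is trivial on $C$, the formulas $\phi_i(x;t,c)$ for distinct $c\in C$ are pairwise inconsistent. Any finite part of a path is realized by a polynomial in $t$ over $C$.
\end{remark}

\section{Dense pairs and \texorpdfstring{TP$_2$}{TP2}}

In this section, $T$ is the theory of real closed fields with a predicate $P$ for a proper dense real closed subfield. This theory is complete~\cite{vdD98} and NIP~\cite{BDO11,GH11}. An automorphism of a real closed field preserves signs, so $z\mapsto\sigma z+z$ is injective in every model of $\Ts$. We will see that the coset modulo $P$ of the solution of $\sigma z+z=c$ can nevertheless be chosen with great freedom.

\begin{theorem}\label{thm:pairs}
The theory $\Ts$ has TP$_2$.
\end{theorem}
\begin{proof}
Consider the formulas
\begin{align*}
\phi(x;y,y')&\coloneqq\exists z\,\big(\sigma z+z=yx\wedge P(z-y')\big),\\
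\psi(y_1,y_1';y_2,y_2')&\coloneqq(y_1=y_2)\wedge\neg P(y_1'-y_2').
\end{align*}
By the injectivity just noted, they satisfy~\eqref{eq:witness} with $k=2$. It remains to find a model with a suitable array.

Let $K\coloneqq\bigcup_{n>0}\R((t^{1/n}))$ be the real closed field of Puiseux series, and let $\sigma$ be the automorphism that multiplies the coefficient of $t^\alpha$ by $2^\alpha$. The fixed field of $\sigma$ is $\R$, and $z\mapsto\sigma z+z$ is a bijection of $K$. Choose series $e_j$ (for $j<\omega$) and $b_f$ (for $f\in\omega^{<\omega}$) in $\R[[t]]$ whose coefficients, taken all together, are algebraically independent over $\Q$. We call these the \emph{basic series}.

\begin{claim}\label{claim1}
The elements $\sigma^ku$, for $k\in\Z$ and $u$ basic, are algebraically independent over $\R(t)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim1}]
Otherwise, after applying a power of $\sigma$, some nonzero polynomial $Q$ vanishes at $(\sigma^ku_m)_{k<r,m<s}$, where the $u_m$ are distinct basic series. We may take $Q$ over $L[t]$ for a finitely generated field $L\subseteq\R$. Let $L_n$ be the field generated by the coefficients of $t^0,\ldots,t^{n-1}$ in the $u_m$, and choose $n$ with $\trdeg(L|L_n)$ minimal. Then the remaining coefficients of the $u_m$ are algebraically independent over $LL_n$.

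The relation amounts to a family of polynomial equations over $LL_n$ in these remaining coefficients, so it persists when they are replaced by arbitrary real numbers. Replace the coefficient of $t^{n+l}$ in $u_m$ by $\lambda_{m,l}\in\R$ for $l<r$, and by $0$ for $l\geq r$. Then $(\sigma^ku_m)_{k<r}$ is an affine function of $(\lambda_{m,l})_{l<r}$ over $\R(t)$. Its matrix $(2^{k(n+l)}t^{n+l})_{k,l<r}$ is invertible by Vandermonde's formula. So $Q$ vanishes on a Zariski dense set, a contradiction.
\end{proof}

Let $F$ be the field generated over $\R(t)$ by the elements in Claim~\ref{claim1}. For $j<\omega$, $f\in\omega^{<\omega}$, and $i<|f|$, define $d_j,z_{f,i}\in K$ by
\[
\sigma d_j+d_j=e_j,\qquad\sigma z_{f,i}+z_{f,i}=t^ib_f.
\]
The proof of the next claim is a standard argument of Ostrowski type; compare~\cite{Ka81}.

\begin{claim}\label{claim2}
The elements $d_j$ and $z_{f,i}$ are algebraically independent over $F$.
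\end{claim}
\begin{proof}[Proof of Claim~\ref{claim2}]
Otherwise, there are distinct members $w_0,\ldots,w_n$ of this family such that $w_1,\ldots,w_n$ are algebraically independent over $F$ and $w_0$ is algebraic over $F'\coloneqq F(w_1,\ldots,w_n)$. Put $c_l\coloneqq\sigma w_l+w_l\in F$, and note that $\sigma(F')=F'$. Let $g\in F'$ be the mean of the conjugates of $w_0$ over $F'$. Since $\sigma$ carries the minimal polynomial of $w_0$ to that of $c_0-w_0$, we have $\sigma g+g=c_0$.

For $1\leq l\leq n$, let $\partial_l$ be the derivation $\partial/\partial w_l$ of $F'$ over $F$. Then $\sigma^{-1}\partial_l\sigma=-\partial_l$, as both sides are derivations over $F$ that agree on $w_1,\ldots,w_n$. Applying $\partial_l$ to $\sigma g+g=c_0$, we find that $\lambda_l\coloneqq\partial_lg$ is fixed by $\sigma$, so $\lambda_l\in\R$. Thus $h\coloneqq g-\sum_{l\geq1}\lambda_lw_l$ is killed by every $\partial_l$ and lies in $F$. We have
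\[\textstyle
\sigma h+h=c_0-\sum_{l\geq1}\lambda_lc_l.
\]
The right side is a nonzero $\R(t)$-linear form in the basic series, so $h\notin\R(t)$. Using Claim~\ref{claim1}, view $h$ as a rational function in the $\sigma^ku$. Choose a basic series $u$ such that $h$ depends on some $\sigma^ku$, and let $k_0$ and $k_1$ be the least and the greatest such $k$. Then $\sigma h+h$ depends on both $\sigma^{k_0}u$ and $\sigma^{k_1+1}u$. But the right side does not depend on $\sigma^ku$ for any $k\neq0$, a contradiction.
\end{proof}

Let $P$ be the relative algebraic closure in $K$ of the field
\[
F\big(z_{f,i}-d_{f(i)}:f\in\omega^{<\omega},\ i<|f|\big).
\]
Then $P$ is real closed. It contains every $\R(t^{1/n})$, so it is dense in $K$. Each displayed generator $w$ satisfies $\sigma w+w\in F$, so $\sigma(P)=P$. By Claim~\ref{claim2}, these generators and the $d_j$ are together algebraically independent over $F$. Hence $d_j-d_{j'}\notin P$ for $j\neq j'$. In particular, $P\neq K$, and $(K,P,\sigma)\models\Ts$.

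Finally, put $a_{i,j}\coloneqq(t^i,d_j)$. Then $\psi(a_{i,j};a_{i,j'})$ holds whenever $j\neq j'$. For $f\in\omega^{<\omega}$ and $i<|f|$, the element $z_{f,i}$ witnesses $\phi(b_f;a_{i,f(i)})$. Every path through the array is therefore finitely satisfiable, and so it is realized in a saturated elementary extension.
\end{proof}

\begin{remark}
Since $\phi$ and $\psi$ are existential, the same array witnesses TP$_2$ in every model of $\Ts$ extending $(K,P,\sigma)$, including the existentially closed ones. As $\Ts$ satisfies condition~\eqref{A1} of Definition~\ref{def:adm}, we see that condition~\eqref{A2} cannot be dropped from Theorem~\ref{thm:NTP2}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Az10} S.~Azg\i n, \emph{Valued fields with contractive automorphism and Kaplansky fields}, J. Algebra \textbf{324} (2010).

\bibitem{BDO11} A.~Berenstein, A.~Dolich, and A.~Onshuus, \emph{The independence property in generalized dense pairs of structures}, J. Symbolic Logic \textbf{76} (2011).

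\bibitem{CH99} Z.~Chatzidakis and E.~Hrushovski, \emph{Model theory of difference fields}, Trans. Amer. Math. Soc. \textbf{351} (1999).

\bibitem{CP98} Z.~Chatzidakis and A.~Pillay, \emph{Generic structures and simple theories}, Ann. Pure Appl. Logic \textbf{95} (1998).

\bibitem{Ch14} A.~Chernikov, \emph{Theories without the tree property of the second kind}, Ann. Pure Appl. Logic \textbf{165} (2014).

\bibitem{CH14} A.~Chernikov and M.~Hils, \emph{Valued difference fields and NTP$_2$}, Israel J. Math. \textbf{204} (2014).

\bibitem{DGK} A.~Dmitrieva, F.~Gallinaro, and M.~Kamsma, \emph{Dividing lines between positive theories}, J. Symbolic Logic, published online 2023.

\bibitem{DGM25} J.~Dobrowolski, F.~Gallinaro, and R.~Mennuni, \emph{Automorphisms of valued fields: amalgamation and existential closedness}, preprint, 2025.

\bibitem{DM24} J.~Dobrowolski and R.~Mennuni, \emph{The amalgamation property for automorphisms of ordered abelian groups}, Trans. Amer. Math. Soc. \textbf{377} (2024).

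\bibitem{DGL11} A.~Dolich, J.~Goodrick, and D.~Lippel, \emph{Dp-minimality: basic facts and examples}, Notre Dame J. Form. Log. \textbf{52} (2011).

\bibitem{DH22} Y.~Dor and E.~Hrushovski, \emph{Specialization of difference equations and high Frobenius powers}, arXiv:2212.05366, 2022.

\bibitem{vdD98} L.~van den Dries, \emph{Dense pairs of o-minimal structures}, Fund. Math. \textbf{157} (1998).

\bibitem{GH11} A.~G\"unayd\i n and P.~Hieronymi, \emph{Dependent pairs}, J. Symbolic Logic \textbf{76} (2011).

\bibitem{HK21} L.~Haykazyan and J.~Kirby, \emph{Existentially closed exponential fields}, Israel J. Math. \textbf{241} (2021).

\bibitem{Hr04} E.~Hrushovski, \emph{The elementary theory of the Frobenius automorphisms}, arXiv:math/0406514, 2004.

\bibitem{KK25} E.~Kaplan and C.~Kesting, \emph{Generic derivations, differential largeness, and NTP$_2$}, arXiv preprint, 2025.

\bibitem{KOU13} I.~Kaplan, A.~Onshuus, and A.~Usvyatsov, \emph{Additivity of the dp-rank}, Trans. Amer. Math. Soc. \textbf{365} (2013).

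\bibitem{Ka81} M.~Karr, \emph{Summation in finite terms}, J. Assoc. Comput. Mach. \textbf{28} (1981).

\bibitem{KS02} H.~Kikyo and S.~Shelah, \emph{The strict order property and generic automorphisms}, J. Symbolic Logic \textbf{67} (2002).

\bibitem{Ki26} J.~Kim, \emph{$n$-variable theorems for dividing lines characterized by positive consistency-inconsistency configurations, and their applications to preservation problems}, arXiv:2609.36394, 2026.

\bibitem{Si15} P.~Simon, \emph{A guide to NIP theories}, Lecture Notes in Logic, vol.~44, Cambridge University Press, 2015.

\end{thebibliography}
\end{document}
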